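# A short proof of local well-posedness for the compressible Navier–Stokes equations with degenerate viscosities and far-field vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin and Zhu proved local existence and uniqueness of regular solutions to the three-dimensional isentropic Navier–Stokes equations with viscosities proportional to $\rho^\delta$, $0<\delta<1$, and vacuum at infinity. We prove their theorem, with all its regularity assertions and under weaker hypotheses, by one application of the contraction principle. The main observation is that, in Lagrangian coordinates, every term of the equation is a product in a single weighted Banach algebra, and that this algebra is the domain of a self-adjoint Lamé operator. No artificial viscosity, non-vacuum approximation or enlarged system is needed.

## 1. Introduction

### 1.1. The result

Consider the system
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad 
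(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla (A\rho^\gamma)=\operatorname{div}\big(\rho^\delta Q(u)\big)
\tag{1}
$$
in $\mathbb R^3$, with initial data $(\rho_0,u_0)$ and with $(\rho,u)\to(0,0)$ as $|x|\to\infty$. Here $Q(u)=\alpha(\nabla u+\nabla u^\top)+\beta(\operatorname{div}u)I$ and
$$
A>0,\qquad \gamma>1,\qquad 0<\delta<1,\qquad \alpha>0,\qquad 2\alpha+3\beta\ge0 .
$$
In particular $\alpha+\beta>0$. Put
$$
Lu=-\operatorname{div}Q(u)=-\alpha\Delta u-(\alpha+\beta)\nabla\operatorname{div}u,
$$
$$
h=\rho^{\delta-1},\qquad \phi=\tfrac{A\gamma}{\gamma-1}\rho^{\gamma-1},\qquad \kappa=\tfrac{\delta}{1-\delta}.
$$
When $\rho>0$ and the mass equation holds, the momentum equation reads
$$
u_t+u\cdot\nabla u+hLu+\kappa\,Q(u)\nabla h+\nabla\phi=0. \tag{2}
$$
The difficulty is that $h\to\infty$ at infinity.

As in [XZ], let $D^{k,r}=\{f\in L^1_{loc}:\nabla^kf\in L^r\}$, $D^k=D^{k,2}$ for $k\ge2$, and $D^1=\{f\in L^6:\nabla f\in L^2\}$. We write $C_tZ=C([0,T];Z)$ and $L^p_tZ=L^p(0,T;Z)$.

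**Definition** ([XZ, Definition 1.1]). A distributional solution on $[0,T]\times\mathbb R^3$ is *regular* if:

- **(R1)** $\rho>0$, $\ \rho^{\gamma-1}\in C_tH^3$, $\ \nabla h\in L^\infty_t(L^\infty\cap D^2)$;
- **(R2)** $u\in C_tH^3\cap L^2_tH^4$, $\ u_t\in C_tH^1\cap L^2_tD^2$;
- **(R3)** $\sqrt h\,\nabla u\in C_tL^2$, $\ \sqrt h\,\nabla u_t\in L^\infty_tL^2$, $\ h\nabla u\in L^\infty_tD^1$, $\ h\nabla^2u\in C_tH^1\cap L^2_tD^2$.

**Theorem.** *Let $w=\rho_0^{\delta-1}$, and assume*
$$
\rho_0>0,\qquad \rho_0^{\gamma-1}\in H^3,\qquad \nabla w\in L^\infty\cap D^2, \tag{H1}
$$
$$
u_0\in L^2,\qquad wLu_0\in L^2,\qquad \sqrt w\,\nabla(wLu_0)\in L^2. \tag{H2}
$$
*Then for some $T>0$ there is a unique regular solution on $[0,T]\times\mathbb R^3$. It has the following further properties.*

**(a)** *We have $u_{tt}\in L^2_tL^2$ and*
$$
t^{1/2}u\in L^\infty_tH^4,\qquad t^{1/2}u_t\in L^\infty_tH^2\cap L^2_tH^3,\qquad t^{1/2}u_{tt}\in L^\infty_tL^2\cap L^2_tH^1 .
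$$

**(b)** *We have $\nabla^3h\in C_tL^2$. If $\nabla^2w\in L^r$ with $2\le r\le6$, then $\nabla^2h\in C_tL^r$. If $\nabla w\in L^q$ with $2\le q<\infty$, then $\nabla h\in C_tL^q$ and $\nabla\rho^{1-\delta},\nabla\log\rho\in L^\infty_tL^q$.*

**(c)** *The function $\rho^{1-\delta}$ is bounded. If $\nabla w/w\in L^6$ and $\nabla^2w\in L^3$, then*
$$
\nabla\rho^{1-\delta},\ \nabla\log\rho\in L^\infty_t(L^\infty\cap L^6\cap D^{1,3}\cap D^2).
$$

**(d)** *The solution is classical: $\rho,\rho_t,\nabla\rho,u,\nabla u$ are continuous on $[0,T]\times\mathbb R^3$, and $u_t,\nabla^2u$ are continuous on $(0,T]\times\mathbb R^3$.*

### 1.2. Previous results

The main theorem of Xin and Zhu [XZ, Theorem 1.1] assumes $\rho_0>0$ and $\rho_0^{\gamma-1},u_0\in H^3$, the three compatibility conditions
$$
\sqrt w\,\nabla u_0\in L^2,\qquad wLu_0\in L^2,\qquad \sqrt w\,\nabla(wLu_0)\in L^2,
$$
and
$$
\nabla w\in D^1\cap D^2,\qquad \nabla\sqrt w\in L^4. \tag{I}
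$$
It gives a unique regular solution with the bounds in (a) and (c) and with $\nabla h\in C_t(D^1\cap D^2)$. It also gives (d) when $\gamma\le2$. A variant [XZ, Theorem 1.2] replaces (I) by
$$
\nabla w\in L^q\cap D^{1,3}\cap D^2\ \text{ for some } q\in(3,\infty),\qquad \nabla\sqrt w\in L^6, \tag{II}
$$
and gives the corresponding conclusions, with (b) for this $q$ and $r=3$.

Under either (I) or (II), Sobolev's inequalities give $\nabla^2w\in L^3\cap L^6$ and $\nabla w\in L^\infty$. Since $w$ is bounded below, also $\nabla w/w\in L^6$. So our theorem contains both results in full; for (I), take $q=6$ and $r=2$ in (b).

The proof in [XZ] enlarges the system by an equation for $\nabla h$. It then linearizes with an artificial viscosity $\epsilon$ and a lower bound $\eta$ for $\phi(0)$, and derives a hierarchy of estimates uniform in both parameters. Three limits follow: $\epsilon\to0$, an iteration that converges in a weaker norm for further auxiliary unknowns, and $\eta\to0$.

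I know of no simpler proof in the literature. The scheme is adapted to non-isentropic flow in [DXZ], and the same two-parameter linearization is used in the 2026 paper [CZZ, §10]. Exterior domains are treated in [LZ] and [LLY]. The authors of [LLY], following an approach that they credit to Li and Li, divide the momentum equation by $\rho^\delta$ and approximate by non-vacuum problems on bounded domains. They obtain strong solutions in homogeneous spaces for a different class of data. Their theorem and the one above do not contain each other.

### 1.3. What is new

The contribution is the proof. It rests on three facts.

1. The space $Y=\{f\in L^2:w\nabla^2f\in L^2\}$ is a Banach algebra. It is also the domain of a self-adjoint operator $S$ with principal part $wL$.
2. The compatibility conditions (H2) place $u_0$ in $D(S^{3/2})$.
3. In Lagrangian coordinates, if the velocity and displacement lie in $D(S^2)$, every viscous and pressure term is a product in $Y$.

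Existence then follows from one contraction, applied directly to the problem with vacuum. The same contraction estimate gives the time-weighted bounds. Uniqueness is one $L^2$ estimate.

As by-products, the first compatibility condition and the assumption $\nabla\sqrt w\in L^4$ are unnecessary, (d) holds for all $\gamma>1$, and $\nabla w$ need not decay. For example, $u_0\in C_c^\infty$ and $\rho_0=(1+|x|^2)^{-s}$ are admissible for
$$
\frac{3}{4(\gamma-1)}<s\le\frac1{2(1-\delta)} .
$$
The right endpoint is excluded by both (I) and (II).

Several ideas are borrowed. The form (2), and the use of elliptic estimates weighted by $h$, come from [XZ]. Lagrangian coordinates were used for viscous compressible flow by Nash [N]. Danchin [D] used them to apply the contraction principle when the density is bounded below, and Li and Xin [LX] used them for one-dimensional flow with far-field vacuum. The time dilation in §4 is Angenent's parameter trick [A].

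We use no lemma from these papers. Beyond elementary analysis and Sobolev's inequalities, we need only the textbook Hilbert space facts stated in §2.2.

**Notation.** We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. The symbols $\partial f$ and $\partial^2f$ stand for arbitrary first and second spatial derivatives of components of $f$. Constants in $\lesssim$ may depend on the parameters and the initial data.

## 2. The weighted spaces

Since $\rho_0$ is bounded, $w\ge c>0$. By (H1), $w$ is Lipschitz and $\nabla^3w\in L^2$.

Moreover $\nabla^2w\in L^6$. Indeed, Sobolev's inequality gives $\nabla^2w-\Lambda\in L^6$ for some constant matrix $\Lambda$. By the divergence theorem the mean of $\nabla^2w$ over a ball of radius $R$ is $O(1/R)$, so $\Lambda=0$.

By Hölder's and Sobolev's inequalities it follows that
$$
\text{multiplication by }\partial w\text{ is bounded on }L^2,\ H^1\text{ and }H^2. \tag{3}
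$$
Also, since $w$ grows at most linearly, the usual cutoffs $\chi_R=\chi(\cdot/R)$ satisfy
$$
w|\nabla\chi_R|\lesssim \mathbf 1_{\{|x|\ge R\}}\qquad(R\ge1). \tag{4}
$$

### 2.1. The algebra

For scalar or vector functions, define the Hilbert spaces
$$
V=\{f\in L^2:\sqrt w\,\nabla f\in L^2\}\subset H^1,\qquad 
Y=\{f\in L^2:w\nabla^2f\in L^2\}\subset H^2,
$$
with their natural norms.

**Lemma 1.**

(i) *If $f\in L^2$ is a vector field and $wLf\in L^2$, then $f\in Y$ and $\|f\|_Y\lesssim\|f\|+\|wLf\|$.*

(ii) *$\|f\|_V+\|w\nabla f\|_6\lesssim\|f\|_Y$.*

(iii) *$\|fg\|_Y\lesssim\|f\|_Y\|g\|_Y$ and $\|g/w\|_Y\lesssim\|g\|_{H^2}$.*

(iv) *$\|w\nabla^2f\|_3+\|\partial w\,\partial f\|_Y\lesssim\|f\|_Y+\|\nabla f\|_Y$.*

*Proof.* Let $m=\min(w,n)$. This weight is bounded, and $|\nabla m|\le\|\nabla w\|_\infty$. We prove (i) and (ii) with $m$ in place of $w$ on the left, uniformly in $n$, and let $n\to\infty$.

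(i) The symbol of $L$ is at least $\alpha|\zeta|^2I$. So the Fourier transform gives $f\in H^2$ and $\|f\|_{H^2}\lesssim\|f\|+\|Lf\|$. For $g_1,g_2\in H^1$, integration by parts and density give
$$
\int m^2(\partial_ig_1\,\partial_jg_2-\partial_jg_1\,\partial_ig_2)
=2\int m\,g_1(\partial_jm\,\partial_ig_2-\partial_im\,\partial_jg_2).
$$
Apply this to $(g_1,g_2)=(\partial_if_k,\partial_jf_k)$ and to $(g_1,g_2)=(\operatorname{div}f,\partial_jf_i)$, and sum over the indices. We get
$$
-\int m^2Lf\cdot\Delta f=\alpha\|m\nabla^2f\|^2+(\alpha+\beta)\|m\nabla\operatorname{div}f\|^2+O\big(\|\nabla f\|\,\|m\nabla^2f\|\big).
$$
Hence $\|m\nabla^2f\|\lesssim\|wLf\|+\|\nabla f\|$, which proves (i).

(ii) We have
$$
\int m|\nabla f|^2=-\int f\,(m\Delta f+\nabla m\cdot\nabla f)\lesssim\|f\|_Y^2,\qquad 
\|m\nabla f\|_6\lesssim\|\nabla(m\nabla f)\|\lesssim\|f\|_Y .
$$

(iii) Use (ii), the embedding $H^2\subset L^\infty\cap W^{1,3}$, and the inequalities
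$$
\|w\nabla^2(fg)\|\le\|w\nabla^2f\|\,\|g\|_\infty+2\|w\nabla f\|_6\|\nabla g\|_3+\|f\|_\infty\|w\nabla^2g\|,
$$
$$
|w\nabla^2(g/w)|\lesssim|\nabla^2g|+|\nabla g|+(1+|\nabla^2w|)\,|g| .
$$

(iv) Applying (ii) to $f$ and to $\nabla f$ gives $w\nabla^2f\in L^2\cap L^6\subset L^3$ and $w\nabla f\in W^{1,6}\subset L^\infty$. It remains to note that
$$
\|w\nabla^2(\partial w\,\partial f)\|\lesssim\|\nabla^3w\|\,\|w\nabla f\|_\infty+\|\nabla^2w\|_6\|w\nabla^2f\|_3+\|\nabla w\|_\infty\|w\nabla^3f\|.\qquad\square
$$

### 2.2. The operator

The quadratic form
$$
\int |f|^2+\alpha w|\nabla f|^2+(\alpha+\beta)\,w\,(\operatorname{div}f)^2
$$
on vector fields $f\in V$ is closed and densely defined in $L^2$. By the representation theorems for closed forms [K, Chapter VI, §2], it defines a self-adjoint operator $S\ge1$ with $D(S^{1/2})=V$.

By (4) and mollification, $C_c^\infty$ is dense in $V$. So $D(S)$ consists of those $f\in V$ for which the distribution
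$$
Sf=wLf+Bf,\qquad Bf:=f-\alpha(\nabla w\cdot\nabla)f-(\alpha+\beta)(\operatorname{div}f)\nabla w,
$$
lies in $L^2$. Since $B:H^1\to L^2$ is bounded, Lemma 1(i),(ii) show that $D(S)=Y$.

Put $\mathcal H^k=D(S^{k/2})$ and $|f|_k=\|S^{k/2}f\|$. With equivalent norms,
$$
\mathcal H^0=L^2,\qquad \mathcal H^1=V,\qquad \mathcal H^2=Y,\qquad \mathcal H^{k+2}=\{f\in Y:Sf\in\mathcal H^k\}.
$$
We use two standard facts, valid for every self-adjoint operator $S\ge1$.

**Interpolation** [LM, Chapter 1, §§2 and 5]. A linear map that is bounded $\mathcal H^2\to\mathcal H^0$ and $\mathcal H^4\to\mathcal H^2$ is bounded $\mathcal H^3\to\mathcal H^1$, with norm controlled by the other two norms.

**The linear equation.** Let $E=C_t\mathcal H^3\cap L^2_t\mathcal H^4\cap H^1(0,T;\mathcal H^2)$, with
$$
\|v\|_E^2=\sup_{[0,T]}|v|_3^2+\int_0^T\big(|v|_4^2+|v_t|_2^2\big)\,dt .
$$
For $v_0\in\mathcal H^3$ and $g\in L^2_t\mathcal H^2$, the problem $v_t+Sv=g$, $v(0)=v_0$ has a unique solution in $E$, and
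$$
\|v\|_E\le2\big(|v_0|_3+\|g\|_{L^2_t\mathcal H^2}\big). \tag{5}
$$
Indeed, the spectral theorem reduces the problem to scalar ODEs. Squaring the equation gives $|v_t|_2^2+|v|_4^2+\frac{d}{dt}|v|_3^2=|g|_2^2$, and hence (5).

**Lemma 2.** *We have $u_0\in\mathcal H^3$, and $\mathcal H^k\subset H^k$ continuously for $0\le k\le4$. Moreover,*
$$
\|\partial f\|_Y+\|\partial w\,\partial f\|_Y\lesssim|f|_3,\qquad \|w\,\partial^2f\|_Y\lesssim|f|_4. \tag{6}
$$

*Proof.* Suppose first that $f\in Y$ and $wLf\in H^1$. Then $Lf\in H^1$, and
$$
wL\partial_if=\partial_i(wLf)-\partial_iw\,Lf\in L^2 .
$$
Lemma 1(i),(iv) therefore give
$$
\|\partial f\|_Y+\|\partial w\,\partial f\|_Y+\|Bf\|_Y\lesssim\|f\|_Y+\|wLf\|_{H^1}. \tag{7}
$$

By (H2) and Lemma 1(i), $u_0\in Y$ and $wLu_0\in V$. By (7), $Bu_0\in Y\subset V$. Thus $Su_0\in V$, that is, $u_0\in\mathcal H^3$.

If $f\in\mathcal H^3$, then $wLf=Sf-Bf\in H^1$ by (3). So (7) gives the first estimate in (6), and also $\mathcal H^3\subset H^3$.

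If $f\in\mathcal H^4$, then $wLf=Sf-Bf\in Y$ by (7). Lemma 1(iii) gives $Lf\in H^2$, so $f\in H^4$. Put $g=w\,\partial_i\partial_jf\in L^2$. By the Leibniz rule,
$$
|Lg-\partial_i\partial_j(wLf)|\lesssim|\nabla w||\nabla^3f|+|\nabla^2w||\nabla^2f| .
$$
Multiply by $w$, and use Lemma 1(iv) and the first estimate in (6):
$$
\|wLg\|\lesssim\|wLf\|_Y+\|w\nabla^3f\|+\|\nabla^2w\|_6\|w\nabla^2f\|_3\lesssim|f|_4 .
$$
Lemma 1(i), applied to $g$, finishes the proof. $\square$

## 3. The Lagrangian equation

Let $U=\{\xi\in\mathcal H^4:|\xi|_4<\varepsilon\}$, with $\varepsilon$ so small that $\|\nabla\xi\|_\infty\le\frac12$ on $U$. For $\xi\in U$, the map $X(y)=y+\xi(y)$ is a diffeomorphism of $\mathbb R^3$. With $(\nabla\xi)_{ij}=\partial_j\xi_i$, put
$$
J=\det(I+\nabla\xi),\qquad \nabla_\xi=(I+\nabla\xi)^{-\top}\nabla ,
$$
so that $(\nabla f)\circ X=\nabla_\xi(f\circ X)$. Let $L_\xi$ and $Q_\xi$ be $L$ and $Q$ with $\nabla$ replaced by $\nabla_\xi$.

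If $X(t,\cdot)$ is the flow of $u$, then $J_t=J\,(\operatorname{div}u)\circ X$. So the mass equation is equivalent to $\rho\circ X=\rho_0/J$. With $\phi_0=\frac{A\gamma}{\gamma-1}\rho_0^{\gamma-1}$, this gives
$$
h\circ X=wJ^{1-\delta},\qquad \phi\circ X=\phi_0J^{1-\gamma}.
$$
For $v=u\circ X$, equation (2) becomes
$$
v_t+M(\xi)v+\Pi(\xi)=0,\qquad \xi(t)=\int_0^tv\,ds,\qquad v(0)=u_0, \tag{8}
$$
where
$$
M(\xi)v=wJ^{1-\delta}L_\xi v+\kappa\,Q_\xi(v)\nabla_\xi(wJ^{1-\delta}),\qquad \Pi(\xi)=\nabla_\xi(\phi_0J^{1-\gamma}).
$$

**Lemma 3.** *If $\varepsilon$ is small, the maps*
$$
M:U\to\mathcal L(\mathcal H^{k+2},\mathcal H^k)\quad(k=0,1,2),\qquad \Pi:U\to\mathcal H^2
$$
*are $C^1$ and bounded, with bounded derivatives. The operator $K=M(0)-S$ is bounded from $\mathcal H^3$ to $\mathcal H^2$.*

*Proof.* By the chain rule, each component of $M(\xi)v$ is a finite sum of terms
$$
a\,[w\,\partial^2v],\qquad a\,[w\,\partial^2\xi]\,[\partial v],\qquad a\,[\partial w\,\partial v], \tag{9}
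$$
and each component of $\Pi(\xi)$ is a finite sum of terms
$$
a\,[\partial\phi_0],\qquad a\,[\phi_0/w]\,[w\,\partial^2\xi].
$$
Here $a=a(\nabla\xi)$ stands for one of finitely many functions that are real-analytic near the zero matrix.

By (6), each bracket containing $v$ or $\xi$ is a bounded linear map from $\mathcal H^4$ to $Y$. The two remaining brackets lie in $Y$ by (3) and Lemma 1(iii), because
$$
\partial\phi_0=-\frac{\gamma-1}{1-\delta}\,\frac{\phi_0\,\partial w}{w}.
$$

By Lemma 1(iii), $\mathbb R\oplus Y$ is a Banach algebra under an equivalent norm, and it embeds in $L^\infty$. Since $\|\nabla\xi\|_Y\lesssim|\xi|_4$, the power series of $a(\nabla\xi)$ converges in this algebra for small $|\xi|_4$. So, for small $\varepsilon$, the map $\xi\mapsto a(\nabla\xi)$ from $U$ to $\mathbb R\oplus Y$ is smooth and bounded, with bounded derivative. Taking products proves the claims for $\Pi$ and for $k=2$.

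For $k=0$, the brackets containing $v$ are bounded from $Y$ to $L^2$, and the other factors lie in $\mathbb R\oplus Y\subset L^\infty$. The case $k=1$ follows by interpolation.

Finally, $Kv=\kappa\,Q(v)\nabla w-Bv$, so $|Kv|_2\lesssim|v|_3$ by (6). $\square$

## 4. The contraction

**Proposition 4.** *For some $T>0$, problem (8) has a solution with $\xi\in C([0,T];U)$ and*
$$
\begin{gathered}
v\in C_t\mathcal H^3\cap L^2_t\mathcal H^4,\qquad v_t\in C_t\mathcal H^1\cap L^2_t\mathcal H^2,\qquad v_{tt}\in L^2_t\mathcal H^0,\\
t^{1/2}v\in L^\infty_t\mathcal H^4,\qquad t^{1/2}v_t\in L^\infty_t\mathcal H^2\cap L^2_t\mathcal H^3,\qquad t^{1/2}v_{tt}\in L^\infty_t\mathcal H^0\cap L^2_t\mathcal H^1,\\
(v,v_t)\in C\big((0,T];\mathcal H^4\times\mathcal H^2\big).
\end{gathered}\tag{10}
$$

*Proof.* **Step 1: existence.** Write $\xi_v(t)=\int_0^tv\,ds$. Then (8) reads $v_t+Sv=N(\xi_v,v)$, where
$$
N(\xi,v)=(M(0)-M(\xi))v-Kv-\Pi(\xi).
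$$
By Lemma 3, for $\xi,\eta\in U$ and $v,z\in\mathcal H^4$,
$$
|N(\xi,v)-N(\eta,z)|_2\lesssim(1+|v|_4)\,|\xi-\eta|_4+|\eta|_4\,|v-z|_4+|v-z|_3. \tag{11}
$$

Let $R=4|u_0|_3+2$, and take $T\le1$ with $2R\sqrt T<\varepsilon$. Since
$$
\sup_{[0,T]}|\xi_v|_4\le\sqrt T\,\|v\|_E,
$$
we have $\xi_v(t)\in U$ whenever $\|v\|_E\le2R$. For such $v$, define $\Phi(v)\in E$ by
$$
(\partial_t+S)\Phi(v)=N(\xi_v,v),\qquad \Phi(v)(0)=u_0 .
$$
By (5) and (11), on the ball of radius $2R$,
$$
\|\Phi(v)-\Phi(z)\|_E\le C(1+R)\sqrt T\,\|v-z\|_E,\qquad \|\Phi(0)\|_E\le2|u_0|_3+C\sqrt T,
$$
with $C$ independent of $T$.

Fix $T$ with $C(1+R)\sqrt T\le\frac12$. Then $\Phi$ is $\frac12$-Lipschitz on the ball of radius $2R$, and $\|\Phi(0)\|_E\le R/2$. So $\Phi$ maps the closed ball of radius $R$ into itself, and has a fixed point $v$ there. This solves (8). Equation (8) and Lemma 3 with $k=1$ also give $v_t\in C_t\mathcal H^1$.

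**Step 2: time weights.** For $\frac12\le\lambda<1$, put $z(t)=v(\lambda t)$. Then $\|z\|_E\le2R$, $z(0)=u_0$ and $\xi_v(\lambda t)=\lambda\xi_z(t)$. Hence
$$
z_t+Sz=N(\xi_z,z)+g,\qquad g=(\lambda-1)v_t(\lambda t)+N(\lambda\xi_z,z)-N(\xi_z,z).
$$
By (11), $\|g\|_{L^2_t\mathcal H^2}\lesssim1-\lambda$. So (5) gives $\|z-\Phi(z)\|_E\lesssim1-\lambda$. Since $v=\Phi(v)$ and $\Phi$ is $\frac12$-Lipschitz,
$$
\|z-v\|_E\le2\|z-\Phi(z)\|_E\lesssim1-\lambda .
$$
Thus the quotients $(v(\lambda t)-v(t))/(\lambda-1)$ are bounded in the Hilbert space $L^2_t\mathcal H^4\cap H^1(0,T;\mathcal H^2)$. As $\lambda\to1$ they converge to $tv_t$ in distributions, so $tv_t$ belongs to that space. Therefore
$$
tv_t\in L^2_t\mathcal H^4,\qquad tv_{tt}\in L^2_t\mathcal H^2 .
$$

If $Z$ is a Hilbert space and $f,\,tf_t\in L^2_tZ$, then $f\in C((0,T];Z)$ and
$$
\frac{d}{dt}\big(t\|f\|_Z^2\big)=\|f\|_Z^2+2\langle f,tf_t\rangle_Z\in L^1(0,T),
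$$
so $t^{1/2}f\in L^\infty_tZ$. Apply this to $v$ in $\mathcal H^4$ and to $v_t$ in $\mathcal H^2$. Also $t|v_t|_3^2\le|v_t|_2\,|tv_t|_4\in L^1(0,T)$. This proves all the claims about $v$ and $v_t$.

Finally, differentiating (8) for $t>0$ gives
$$
v_{tt}=-M(\xi)v_t-(M'(\xi)v)\,v-\Pi'(\xi)v .
$$
Since $|v|_3\le R$, Lemma 3 yields $|v_{tt}|_k\lesssim|v_t|_{k+2}+|v|_4$ for $k=0,1$. The claims about $v_{tt}$ follow. $\square$

## 5. Return to Eulerian variables

Let $X(t,y)=y+\xi(t,y)$, and define $(\rho,u)$ by
$$
u\circ X=v,\qquad \rho\circ X=\rho_0/J .
$$
We have $\xi\in C_tH^4$, $\xi_t\in C_tH^3$ and $\|\nabla\xi\|_\infty\le\frac12$. So $(t,y)\mapsto(t,X(t,y))$ is a bi-Lipschitz $C^1$ diffeomorphism of $[0,T]\times\mathbb R^3$. The Jacobian $J$ is $C^1$ and lies between positive constants. Hence $\rho$ is positive, bounded and $C^1$.

By construction $X$ is the flow of $u$. So, by §3, $(\rho,u)$ satisfies the mass equation and (2), and therefore (1), with the prescribed data. It remains to read off the regularity.

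**Change of variables.** The map $f\mapsto f\circ X(t)^{-1}$ is bounded, uniformly in $t$, on $L^p$ for $1\le p\le\infty$ and on $H^k$ for $0\le k\le4$. It preserves continuity in time with values in each of these spaces other than $L^\infty$.

For $L^p$, this follows from the bounds on $J$ and, when $p<\infty$, the density of $C_c$. For $H^k$, it follows by induction from $\nabla(f\circ X^{-1})=(\nabla_\xi f)\circ X^{-1}$, because the coefficients of $\nabla_\xi-\nabla$ lie in $C_tH^3$.

**The density.** First, $\phi\circ X=\phi_0J^{1-\gamma}\in C_tH^3$. Next,
$$
(\nabla h)\circ X-\nabla w=\nabla_\xi(wJ^{1-\delta})-\nabla w
$$
is a sum of terms $(a(\nabla\xi)-a(0))\,\partial w$ and $a(\nabla\xi)\,w\,\partial^2\xi$. By (3) and (6), it lies in $C_tH^2$. Apply $\nabla_\xi=\nabla+(\nabla_\xi-\nabla)$ twice more, using $\nabla^2w\in L^6$ and $\nabla^3w\in L^2$. This gives
$$
(\nabla^jh)\circ X-\nabla^jw\in C_tH^{3-j}\qquad(j=1,2,3). \tag{12}
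$$
This proves (R1) and the assertions about $h$ in (b).

Let $\ell=|\nabla h|/h$, and let $G$ be either $\rho^{1-\delta}=1/h$ or $\log\rho=(\log h)/(\delta-1)$. Since $h$ is bounded below,
$$
|\nabla G|\lesssim\ell\lesssim|\nabla h|,\qquad |\nabla^2G|\lesssim|\nabla^2h|+\ell^2,\qquad |\nabla^3G|\lesssim|\nabla^3h|+\ell\,|\nabla^2h|+\ell^3 .
$$
The first inequality completes (b). Under the hypotheses of (c), (12) gives $\ell\in L^\infty_t(L^6\cap L^\infty)$ and $\nabla^2h\in L^\infty_tL^3$. So (c) follows by Hölder's inequality.

**The velocity.** Put $\dot u=v_t\circ X^{-1}$ and $\ddot u=v_{tt}\circ X^{-1}$. By Lemma 2 and the change of variables, $u,\dot u,\ddot u$ have the regularity listed for $v,v_t,v_{tt}$ in (10), with $H^k$ in place of $\mathcal H^k$. The chain rule gives
$$
u_t=\dot u-u\cdot\nabla u,\qquad u_{tt}=\ddot u-u\cdot\nabla(\dot u+u_t)-u_t\cdot\nabla u .
$$
Since $u\in C_tH^3$, we have $u\cdot\nabla u\in C_tH^2$ and
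$$
\|u\cdot\nabla u\|_{H^3}\lesssim\|u\|_{H^4},\qquad \|u_{tt}-\ddot u\|_{H^k}\lesssim\|\dot u\|_{H^{k+1}}+\|u_t\|_{H^{k+1}}\quad(k=0,1).
$$
This proves (R2) and (a). It also gives $u_t,\nabla^2u\in C((0,T];H^2)$, and hence (d). The far-field condition holds because $\rho^{\gamma-1}(t)$ and $u(t)$ lie in $H^3$.

**The weighted bounds.** After composition with $X$, the components of $\sqrt h\,\nabla u$, $\sqrt h\,\nabla\dot u$ and $h\nabla u$ are, respectively, sums of terms
$$
a\sqrt w\,\partial v\in C_tL^2,\qquad a\sqrt w\,\partial v_t\in C_tL^2,\qquad a\,w\,\partial v\in C_tL^6 .
$$
Here we used (10) and Lemma 1(ii).

The components of $(h\,\partial_i\partial_ju)\circ X$ are sums of terms of the first two types in (9). So the proof of Lemma 3 applies to this expression, and places it in $C_t\mathcal H^1\cap L^2_t\mathcal H^2$. Hence $h\nabla^2u\in C_tH^1\cap L^2_tH^2$.

Finally, $u$, $\nabla u$, $\nabla h$ and $1/h$ are bounded, so
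$$
|\nabla(h\nabla u)|+\sqrt h\,|\nabla u_t|\lesssim\sqrt h\,|\nabla\dot u|+\sqrt h\,|\nabla u|+h|\nabla^2u|\in L^\infty_tL^2 .
$$
This proves (R3), and completes the proof of existence and of (a)–(d).

## 6. Uniqueness

Let $(\rho_i,u_i)$, $i=1,2$, be any two regular solutions with the same data. We use only (R1)–(R3). Constants may now depend on the two solutions.

By (R1), (R2) and the mass equation, each $\rho_i$ is $C^1$, and (2) holds almost everywhere. Also $h_i\ge c>0$, and $\nabla h_i$, $\nabla\log\rho_i$, $u_i$ and $\nabla u_i$ are bounded. By (R3),
$$
h_i\nabla^2u_i\in L^\infty_t(L^2\cap L^6),\qquad h_i\nabla u_i\in L^\infty_tW^{1,6}\subset L^\infty_tL^\infty . \tag{13}
$$

Put $z=u_1-u_2$ and $\sigma=\log(\rho_1/\rho_2)$. Then
$$
\sigma_t+u_1\cdot\nabla\sigma=-\operatorname{div}z-z\cdot\nabla\log\rho_2,\qquad\sigma(0)=0 .
$$
Integrate along the flow of $u_1$, whose Jacobian lies between positive constants. This shows that $\sigma$ is bounded and that
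$$
\|\sigma(t)\|^2\lesssim\int_0^t\|z\|_{H^1}^2\,ds. \tag{14}
$$
In particular $h_1$ and $h_2$ are comparable. The differences $\bar h=h_1-h_2$ and $\bar\phi=\phi_1-\phi_2$ satisfy
$$
|\bar h|\lesssim h_2|\sigma|,\qquad|\bar\phi|\lesssim|\sigma| .
$$

Subtract the two equations (2), and use $Q(u_2)\nabla\bar h=\operatorname{div}(\bar hQ(u_2))+\bar hLu_2$. We obtain
$$
z_t+h_1Lz=-u_1\cdot\nabla z-z\cdot\nabla u_2-\kappa\,Q(z)\nabla h_1-(1+\kappa)\bar hLu_2-\operatorname{div}F, \tag{15}
$$
where $F=\kappa\bar hQ(u_2)+\bar\phi I$. By (13), every term of (15) lies in $L^2$, we have $F\in H^1$, and
$$
\|F\|\lesssim\|\sigma\|,\qquad\Big|\int\bar hLu_2\cdot z\Big|\lesssim\|\sigma\|\,\|h_2\nabla^2u_2\|_3\,\|z\|_6\lesssim\|\sigma\|\,\|\nabla z\| .
$$
Since $h_1(t,\cdot)$ is Lipschitz, (4) holds with $h_1$ in place of $w$. So we may integrate by parts against $\chi_Rz$ and let $R\to\infty$, which gives
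$$
\int h_1Lz\cdot z\ge\alpha\int h_1|\nabla z|^2-C\|\nabla z\|\,\|z\| .
$$

Now take the $L^2$ inner product of (15) with $z$. Young's inequality and (14) give, for some $\nu>0$,
$$
\frac{d}{dt}\|z\|^2+\nu\|z\|_{H^1}^2\lesssim\|z\|^2+\|\sigma\|^2\lesssim\|z\|^2+\nu\int_0^t\|z\|_{H^1}^2\,ds .
$$
The left side is the derivative of the last expression, which vanishes at $t=0$. By Gronwall's inequality $z=0$, and then $\sigma=0$ by (14). The theorem is proved. $\blacksquare$

## References

[A] S. B. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.

[CZZ] G.-Q. G. Chen, J. Zhang and S. Zhu, *Global regular solutions of the compressible Navier–Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry*, arXiv:2605.17121.

[D] R. Danchin, *A Lagrangian approach for the compressible Navier–Stokes equations*, Ann. Inst. Fourier 64 (2014), 753–791; arXiv:1201.6203.

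[DXZ] Q. Duan, Z. Xin and S. Zhu, *On regular solutions for three-dimensional full compressible Navier–Stokes equations with degenerate viscosities and far field vacuum*, arXiv:2202.05585.

[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[LLY] Jiaxu Li, B. Lü and B. Yuan, *Local well-posedness of strong solutions to the compressible Navier–Stokes equations with degenerate viscosities and far field vacuum in 3D exterior domains*, arXiv:2602.04597.

[LM] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.

[LX] Jinkai Li and Z. Xin, *Entropy-bounded solutions to the compressible Navier–Stokes equations: with far field vacuum*, arXiv:1710.06571.

[LZ] H. Liu and H. Zhong, *Well-posedness of the 3-D compressible Navier–Stokes equations with density-dependent viscosities in exterior domains with far-field vacuum*, arXiv:2512.07614.

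[N] J. Nash, *Le problème de Cauchy pour les équations différentielles d'un fluide général*, Bull. Soc. Math. France 90 (1962), 487–497.

[XZ] Z. Xin and S. Zhu, *Well-posedness of the three-dimensional isentropic compressible Navier–Stokes equations with degenerate viscosities and far field vacuum*, J. Math. Pures Appl. 152 (2021), 94–144; arXiv:1811.04744. Numbering refers to the arXiv version.
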